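\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Qi}{Q_\infty}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On relaxation, invasion and resolution into critical nuclei\\ for the Beris--Edwards model of liquid crystals}
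\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long-time behavior of all finite energy weak solutions of the Beris--Edwards system in $\R^3$. The tumbling parameter, the elastic constants and the size of the data are arbitrary. The state at infinity may be isotropic or nematic, stable or metastable. Either the energy tends to $-\infty$, or the solution becomes strong and splits into finitely many stationary states, which move apart and carry all of the limit energy. If the state at infinity is stable, every solution converges to it uniformly, and for integrable data the energy decays like $(1+t)^{-3/2}$. If it is metastable, we find the sharp nucleation barrier. The main tool is a Pohozaev inequality for almost stationary configurations, which needs neither a maximum principle nor a monotonicity formula.
\end{abstract}

\noindent{\bf Key words:} Liquid crystal, $Q$-tensor, long-time behavior, eventual regularity, nucleation, Fourier splitting

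\tableofcontents

\section{Introduction}

In the theory of Beris and Edwards \cite{BE}, a liquid crystal filling $\R^3$ has a velocity $u(t,x)$ and an order tensor $Q(t,x)$. The latter takes values in the space $\Sy$ of symmetric traceless $3\times3$ matrices. The two fields obey
\begin{align}
\partial_tQ+u\cdot\nabla Q-S(\nabla u,Q)&=H,\qquad H=\A Q-f(Q),\label{eQ}\\
\partial_tu+\Div(u\otimes u)+\nabla p&=\Delta u+\Div\big(\sigma(Q,H)-\Sigma(Q)\big),\qquad\Div u=0.\label{eu}
\end{align}
Here $f$ is the gradient on $\Sy$ of the Landau--de Gennes potential
\[
F(Q)=\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4-F_0,\qquad c>0 .
\]
The elastic energy density $W(\nabla Q)$ is any positive definite quadratic form. We set $W_k=\partial W/\partial(\partial_kQ)\in\Sy$ and $\A Q=\partial_kW_k(\nabla Q)$, summing over repeated indices. The choice $W=\frac12|\nabla Q|^2$ gives $\A=\Delta$. The usual energy with three constants $L_1,L_2,L_3$ is covered throughout its range of positivity (see \cite{DG}).

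Let $\varepsilon$ and $\omega$ be the symmetric and skew parts of $(\nabla u)_{ij}=\partial_ju_i$, and let $M=Q+\frac13I$. The coupling terms are
\begin{align*}
S(\nabla u,Q)&=(\xi\varepsilon+\omega)M+M(\xi\varepsilon-\omega)-2\xi(Q:\nabla u)M,\\
\sigma(Q,H)&=QH-HQ-\xi(MH+HM)+2\xi(Q:H)M,\\
\Sigma_{ik}(Q)&=\partial_iQ:W_k-(W+F)\delta_{ik},
\end{align*}
where $\xi\in\R$ is the tumbling parameter. The viscosity and the mobility are set to one; their values play no role.

\subsection{Energy balance}

For solenoidal $u$ and $A\in\Sy$, direct computation gives
\begin{equation}\label{alg}
\sigma(Q,A):\nabla u=-A:S(\nabla u,Q),\qquad \Div\Sigma=H:\nabla Q,\qquad \tr\Sigma=-(W+3F).
\end{equation}
Hence regular solutions satisfy $\E'=-\D$, where
\[
E(Q)=\int_{\R^3}(W+F),\qquad \E=\frac12\int_{\R^3}|u|^2+E(Q),\qquad \D=\int_{\R^3}\big(|\nabla u|^2+|H|^2\big).
\]

At spatial infinity we prescribe $u=0$ and $Q=\Qi$, and we choose $F_0$ so that $F(\Qi)=0$. Let $\N=\{R\Qi R^T:R\in SO(3)\}$. Our only assumption on $\Qi$ is
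\begin{equation}\label{hyp}
f(\Qi)=0,\qquad F''(\Qi)\ \text{is positive definite on }(T_{\Qi}\N)^\perp .
\end{equation}
This holds for the isotropic state if $a>0$, and for the nematic state if $b>0$ and $b^2>24ac$; see Section \ref{ex}. We call $\Qi$ \emph{stable} if $F\ge0$, and \emph{metastable} otherwise. A nonconstant finite energy solution of $\A Q=f(Q)$ is called a \emph{critical nucleus}.

\subsection{Relaxation, nucleation and invasion}

Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{DFRSS} proved that large weak solutions with integrable data decay like solutions of the heat equation. They assumed that $\xi=0$, that $\A=\Delta$, and that $\Qi=0$ is the only minimizer of $F$. They also observed that nontrivial stationary states should appear when $F$ takes negative values, and that convergence to one state should then not be expected. Our aim is to describe what happens without these three restrictions.

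Weak solutions were constructed by Paicu and Zarnescu \cite{PZ1,PZ2} for small $|\xi|$. For all $\xi$ they were obtained by Abels, Dolzmann and Liu \cite{ADL} in bounded domains, and by Zhang, Soe and Xu \cite{ZSX} in $\R^3$ with $\Qi=0$. Weak--strong uniqueness in the latter setting is due to Yang and Zhou \cite{YZ}. The results on global strong solutions and their decay for $\xi\neq0$ in \cite{SS,MS,YZ,BGMS} concern small perturbations of $Q=0$. For a director model with small data, see \cite{DQS}.

Without a fluid, concentration compactness \cite{Li} was applied to the long-time behavior of scalar diffusion equations by Feireisl \cite{Fe}. Closest to our main theorem is a result of Risler \cite{Ri} on systems $U_t=\Delta U-\nabla V(U)$ with a nondegenerate minimum of $V$ at infinity. It states that the limit energy is either $-\infty$ or nonnegative, and that $U_t\to0$ uniformly in the absence of invasion.

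We prove the analogue of soliton resolution for \eqref{eQ}--\eqref{eu}. Three obstacles have to be overcome.

First, a weak solution may have singularities, and for $\xi\ne0$ or $\A\ne\Delta$ the maximum principle used in \cite{DFRSS} is lost.

Second, in the metastable case a two-sided bound on $\E$ does not control $\nabla Q$. Large regions of positive and negative energy could cancel, and the Pohozaev identity is of no direct use because these regions may be arbitrarily far apart. We replace the dilation field $x$ by a bounded Lipschitz field which is a dilation wherever $F(Q)$ can be negative. This yields $\int W\le3E+3\|H\|_2^2$ whenever $\|H\|_2(1+\|\nabla Q\|_2)$ is below a fixed constant. The construction is modelled on the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}; see also \cite{MP}.

Third, at a nematic state $F''$ vanishes along $\N$. Rotations of the director are not damped, and one has to exclude that they carry energy off to large scales.

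Section \ref{pre} introduces weak solutions, and Section \ref{main} contains the results. The Pohozaev inequality and eventual regularity are proved in Section \ref{bounds}, the resolution in Section \ref{res}, and the decay rate in Section \ref{dec}. Section \ref{ex} treats the nucleation barrier and the various temperature regimes. The existence theory that we need is in the appendix.

\section{Preliminaries: energy space, weak and strong solutions}\label{pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\|\cdot\|$, $\ip\cdot\cdot$ for the norm and scalar product of $L^2$. The Helmholtz projection onto $L^2_\sigma$ is $\mathbb P$. We abbreviate
\[
v=Q-\Qi,\qquad d=\dist(Q,\N)\le|v|,\qquad f=f(Q).
\]
Unless stated otherwise, the constants $C,\theta>0$ and those implicit in $\lesssim$, $\simeq$ depend only on $\xi$, $W$, $F$ and $\Qi$.

\subsection{The potential and the stationary states}

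We have $|F|\lesssim d^2+d^4$, $|f|\lesssim d+d^3$ and $F''\ge-C$. By \eqref{hyp} and rotation invariance, there is $\eta>0$ such that, for $d\le2\eta$, the function $d^2$ is smooth and
\begin{equation}\label{near}
F\simeq|f|^2\simeq d^2,\qquad F''\ge-Cd .
\end{equation}
The finite energy configurations form the set
\[
\X=\{Q:\ v\in L^6,\ \nabla Q\in L^2,\ d\in L^2\}.
\]
It satisfies $\X+H^1=\X$. On $\X$ we have $\|v\|_6\lesssim\|\nabla Q\|$, $f\in L^2$ and $\Sigma\in L^1$.

Fix a smooth nondecreasing function $\psi$ of $d^2$ which equals $d^2$ for $d\le\eta$ and is constant for $d\ge2\eta$. As a function on $\Sy$, it has a compactly supported gradient $\psi'$ with $|\psi'|^2\lesssim\psi$. Moreover $F+K\psi\gtrsim d^2+d^4$ for some $K>0$. Therefore
\begin{equation}\label{coer}
\M:=\|u\|^2+\|\nabla Q\|^2+\|d\|^2\lesssim\E+K\Phi,\qquad\text{where }\Phi=\int\psi(Q).
\end{equation}

Since $-F\lesssim|v|^6$, there is a least $\kappa\ge0$ such that
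\begin{equation}\label{sob}
-\int F(Q)\le\kappa\Big(\int W(\nabla Q)\Big)^3\qquad\text{for all }Q\in\X .
\end{equation}
Testing with fields that are constant on a large ball shows that $\kappa>0$ exactly when $\min F<0$. We put
\[
E_*=\tfrac23(3\kappa)^{-1/2}\in(0,\infty].
\]
A critical nucleus has $\nabla^2Q\in L^2$ and $\Div\Sigma=0$. As $\Sigma\in L^1$, this forces $\int\Sigma=0$, and we get the Pohozaev identity $\int(W+3F)=0$. Together with \eqref{sob} it gives
\begin{equation}\label{gap}
E(Q)=\frac23\int W\ge E_*\qquad\text{for every critical nucleus }Q.
\end{equation}

\subsection{Weak solutions}

Let $u_0\in L^2_\sigma$ and $Q_0\in\X$. A \emph{weak solution} with these initial values is a pair such that, for all $T>0$,
\[
u\in C_{\rm weak}([0,T];L^2_\sigma),\quad Q-Q_0\in C_{\rm weak}([0,T];H^1),\quad \nabla u,\nabla^2Q\in L^2(0,T;L^2).
\]
It satisfies \eqref{eQ}--\eqref{eu} in distributions, with solenoidal test fields in \eqref{eu}, and
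\begin{equation}\label{EI}
\E(t)+\int_s^t\D\le\E(s)\qquad\text{for $s=0$ and a.a.\ $s>0$, and all }t\ge s .
\end{equation}

In this class $v\in L^\infty(0,T;L^6)$ and $u,\nabla Q\in L^2(0,T;L^2\cap L^6)$. By H\"older's inequality,
\begin{equation}\label{dual}
\partial_tQ,\ \sigma,\ \Sigma,\ u\otimes u\in L^2(0,T;L^2+L^{6/5})\subset L^2(0,T;H^{-1}),
\end{equation}
while $f(Q),\psi'(Q)\in L^2(0,T;H^1)$. Mollifying in $x$, we see that $\int F(Q)$ and $\Phi$ are absolutely continuous in time and obey the chain rule. The transport term drops out, so that
\begin{equation}\label{chain}
\ddt\int F(Q)=\ip f{H+S},\qquad|\Phi'|=|\ip{\psi'(Q)}{H+S}|\lesssim\Phi^{1/2}\D^{1/2}.
\end{equation}
The last bound holds for every $\xi$ because $\psi'$ has compact support.

\subsection{Strong solutions}

A weak solution is \emph{strong} on a compact time interval if $\nabla u,\nabla^2Q\in L^\infty_tL^2\cap L^2_tH^1$ there. Then $\partial_tu\in L^2_tL^2$ and $\partial_tQ\in L^2_tH^1$. Hence $u$ and $\nabla Q$ are continuous with values in $H^1$, and $\E'=-\D$.

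\begin{Proposition}\label{exist}
{\rm(a)} A weak solution exists for all $u_0\in L^2_\sigma$ and $Q_0\in\X$.

{\rm(b)} For each $R>0$ there are $\tau,C_R>0$ with the following property. If $\M(0)+\|\nabla u_0\|+\|\nabla^2Q_0\|\le R$, then every weak solution with these data is strong on $[0,\tau]$, and $\|\nabla u\|+\|\nabla^2Q\|\le C_R$ there.
\end{Proposition}

The proof uses known methods and is given in the appendix.

\section{Main results}\label{main}

In all statements $\xi\in\R$ is arbitrary, $W$ is any positive definite quadratic form, and \eqref{hyp} holds.

\begin{Theorem}\label{T1}
For every weak solution, the limit $\E_\infty=\lim_{t\to\infty}\E(t)$ exists and belongs to $\{-\infty\}\cup\{0\}\cup[E_*,\infty)$.

{\rm(I)} If $\E_\infty=-\infty$ \emph{(invasion)}, the volume of the set $\{x:F(Q(t,x))<0\}$ tends to infinity.

{\rm(II)} If $\E_\infty$ is finite, there is $t_*$ such that the solution is strong for $t\ge t_*$, with
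\begin{equation}\label{unif}
\sup_{t\ge t_*}\big(\|u\|_{H^1}+\|\nabla Q\|_{H^1}+\|d\|+\|v\|_\infty\big)<\infty ,
\end{equation}
and $\|u(t)\|\to0$. Every sequence $t_n\to\infty$ has a subsequence for which there are $m\ge0$, critical nuclei $Q^1,\dots,Q^m$, and points $x_n^j$ with $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that
\begin{gather}
Q(t_n)=\Qi+\sum_{j=1}^m\big(Q^j(\cdot-x_n^j)-\Qi\big)+r_n,\qquad\|\nabla r_n\|+\|r_n\|_\infty\to0,\label{decomp}\\
\E_\infty=\sum_{j=1}^mE(Q^j).\label{quant}
\end{gather}
In particular, if $\E_\infty=0$ \emph{(relaxation)}, then
\[
\|u\|+\|\nabla Q\|+\|d\|+\|Q-\Qi\|_\infty\to0\qquad\text{as }t\to\infty .
\]
\end{Theorem}

\begin{Theorem}\label{T2}
If $\Qi$ is stable, every weak solution relaxes. For stable or metastable $\Qi$, suppose that a weak solution relaxes, that $u_0\in L^1$, and that $Q_0-\Qi\in L^1$ or $\nabla Q_0\in L^1$. Then, with a constant depending on the solution,
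\begin{equation}\label{rate}
\|u(t)\|+\|\nabla Q(t)\|+\|\dist(Q(t),\N)\|\le C(1+t)^{-3/4}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T3}
Let $\Qi$ be metastable. A weak solution with $\E(0)<E_*$ relaxes if $-\int F(Q_0)<E_*/2$, and invades otherwise. The barrier is sharp: there is a critical nucleus of energy $E_*$.
\end{Theorem}

\begin{Remark}
For a stable nematic state, Theorem \ref{T2} says that all defects disappear in finite time, however many the finite energy datum contains. Indeed, the largest eigenvalue of $Q(t,x)$ is eventually simple at every point. For $\Qi=0$, estimate \eqref{rate} is the one obtained in \cite{DFRSS} when $\xi=0$ and $\A=\Delta$.
\end{Remark}

\begin{Remark}
We do not show that the nuclei in \eqref{decomp} are independent of the subsequence, and we do not estimate the speed of invasion. The degenerate and singular potentials that \cite{DFRSS} allows for $\xi=0$ are not covered.
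\end{Remark}

\section{Bounds for the $Q$-tensor}\label{bounds}

In Sections \ref{ell}--\ref{poh}, $Q\in\X$ is a single configuration with $\nabla^2Q\in L^2$, and $H=\A Q-f(Q)$. Such a $Q$ is uniformly continuous and tends to $\Qi$ at infinity.

\subsection{Elliptic estimates}\label{ell}

\begin{Lemma}\label{Lell}
{\rm(i)} $\|\nabla^2Q\|+\|f\|\lesssim\|H\|+\|\nabla Q\|$.

{\rm(ii)} If $\chi$ is bounded and Lipschitz, and $d\le\eta$ wherever $\chi\ne0$, then
\[
\|\chi\nabla^2Q\|+\|\chi f\|\lesssim\|\chi H\|+\big\||\nabla\chi|\nabla Q\big\|+\big\|\chi|\nabla Q|^2\big\| .
\]

{\rm(iii)} There is $\eta_1\in(0,\eta]$ such that $\|v\|_\infty\le\eta_1$ implies $\|\nabla^2Q\|+\|f\|\lesssim\|H\|$.

{\rm(iv)} If $\|H\|\le1$, then $\|Q\|_{C^{1/2}(\R^3)}\le C$, regardless of the energy of $Q$.
\end{Lemma}

\begin{proof}
Multiply $H$ by $\partial_j(\chi^2\partial_jQ)$ and integrate by parts. This gives
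\[
\theta\|\chi\nabla^2Q\|^2+\int\chi^2F''(Q)[\partial_jQ,\partial_jQ]\le C\|\chi H\|^2+C\big\||\nabla\chi|\nabla Q\big\|^2 .
\]
We also have $|f|\lesssim|H|+|\nabla^2Q|$. Taking $\chi=1$ and using $F''\ge-C$ proves (i). In (ii), \eqref{near} gives $F''\ge-C(|H|+|\nabla^2Q|)$ where $\chi\ne0$, and Young's inequality concludes. Part (iii) follows from (ii) with $\chi=1$ and from
\begin{equation}\label{GN}
\|\nabla v\|_4^2\lesssim\|v\|_\infty\|\nabla^2v\| .
\end{equation}

For (iv), multiply $H$ by $\chi^4Q$, where $\chi$ is a cut-off for $B_2(x)$ in $B_3(x)$. Since $f:Q\ge\frac c2|Q|^4-C$, we obtain
\[
\int\chi^4(|\nabla Q|^2+|Q|^4)\lesssim1+\int\chi^2|Q|^2 ,
\]
and the last term can be absorbed. Thus $Q$ is bounded in $H^1(B_2(x))$, so $f$ and $\A Q$ are bounded in $L^2(B_2(x))$. Interior regularity bounds $Q$ in $H^2(B_1(x))\subset C^{1/2}$, uniformly in $x$.
\end{proof}

\subsection{A bounded dilation field}

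\begin{Lemma}\label{Ldil}
Let $\mu$ be a measure on $\R^3$ of finite mass $N$. Put
\[
\Theta(x)=\sup_{r>0}\frac{\mu(B_r(x))}r,\qquad G_\lambda=\{\Theta>\lambda\}.
\]
For every $\lambda>0$ there is $X:\R^3\to\R^3$, with $2$-Lipschitz components, such that
\[
\nabla X=I\ \text{ in }G_\lambda,\qquad X=0\ \text{ outside }G_{\lambda/100},\qquad0\le X_k\le10N/\lambda .
\]
\end{Lemma}

\begin{proof}
The set $G=G_\lambda$ is open. We first claim that, for every $1$-Lipschitz function $\phi:\R^3\to\R$,
\begin{equation}\label{thin}
|\phi(G)|\le\frac{10N}\lambda,\qquad\big|\phi(G\cap\overline{B_r(x)})\big|\le\frac r5\quad\text{if }x\notin G_{\lambda/100},\ r>0.
\end{equation}
For each $y\in G$ choose $r_y$ with $\mu(B_{r_y}(y))>\lambda r_y$. Vitali's lemma selects disjoint balls of this kind whose fivefold enlargements cover $G$. Their radii sum to at most $N/\lambda$, which gives the first bound.

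Now let $x\notin G_{\lambda/100}$ and $y\in G\cap\overline{B_r(x)}$. If $r_y\ge r$, then $B_{r_y}(y)\subset B_{2r_y}(x)$ and $\Theta(x)>\lambda/2$, which is impossible. So all these balls lie in $B_{2r}(x)$. The radii of a disjoint subfamily then sum to at most $\mu(B_{2r}(x))/\lambda\le r/50$, and the second bound follows.

For a polygonal path $\gamma$, let $\ell(\gamma)$ be its length outside $G$, and define
\[
I_k(\gamma)=\int\mathbf 1_G(\gamma)\,\dot\gamma_k\,\mathrm ds-2\ell(\gamma),\qquad X_k(x)=\sup\{I_k(\gamma):\gamma\text{ ends at }x\}.
\]
The constant path shows that $X_k\ge0$. Let $A\subset\R$ be the projection of $G\cap\gamma$ on the $k$-th axis. Along $\gamma$ we have
\[
\mathbf 1_G(\gamma)\dot\gamma_k-\mathbf 1_{G^c}(\gamma)|\dot\gamma|\le\mathbf 1_A(\gamma_k)\dot\gamma_k .
\]
The integral of the right-hand side is at most $|A|$. Hence
\begin{equation}\label{path}
I_k(\gamma)\le|A|-\ell(\gamma),
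\end{equation}
and $X_k\le10N/\lambda$ by \eqref{thin}.

Appending a segment to a path gives $X_k(y)\ge X_k(x)+I_k([x,y])$. Using this in both directions, we find that $X_k$ is $2$-Lipschitz, and that $X_k(y)-X_k(x)=y_k-x_k$ if $[x,y]\subset G$.

Finally, let $\gamma$ end at $x\notin G_{\lambda/100}$, and put $r=\max|\gamma-x|$. By \eqref{thin}, $|A|\le r/5$. The function $|\gamma-x|$ takes every value in $[0,r]$, and by \eqref{thin} the values taken at points of $G$ have measure at most $r/5$. Thus $\ell(\gamma)\ge4r/5$, and \eqref{path} gives $X_k(x)=0$.
\end{proof}

\subsection{A Pohozaev inequality}\label{poh}

\begin{Proposition}\label{Ppoh}
There is $\delta\in(0,1)$ such that $\|H\|(1+\|\nabla Q\|)\le\delta$ implies
\[
\int W\le3E(Q)+3\|H\|^2,\qquad\Phi\lesssim\big(1+E(Q)_+\big)^3 .
\]
\end{Proposition}

\begin{proof}
We use Lemma \ref{Ldil} with $\mathrm d\mu=(|\nabla Q|^2+|f|^2)\,\mathrm dx$. By Lemma \ref{Lell}(i),
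\begin{equation}\label{mass}
N\lesssim\|\nabla Q\|^2+\|H\|^2 .
\end{equation}

\emph{Step 1: $\{d\ge\eta\}\subset G_{\lambda_0}$ for a fixed $\lambda_0>0$.} Let $d(x)\ge\eta$. By Lemma \ref{Lell}(iv), $d\ge3\eta/4$ on $B_{r_0}(x)$ for a fixed $r_0>0$. On each ray from $x$, the function $d$ therefore passes from $3\eta/4$ to $\eta/2$ outside this ball. During this passage $|f|\gtrsim1$, by \eqref{near}. Hence $\int_{r_0}^\infty|f||\nabla Q|\,\mathrm dr\gtrsim1$ on almost every ray. Averaging over the rays,
\[
1\lesssim\int_{|y-x|>r_0}\frac{\mathrm d\mu(y)}{|y-x|^2}\le\int_{r_0}^\infty\frac{2\mu(B_r(x))}{r^3}\,\mathrm dr\le\frac{2\Theta(x)}{r_0}.
\]

\emph{Step 2: choice of the level.} Let $L$ be a positive integer. The sets $G_{\lambda/100}\setminus G_\lambda$, for $\lambda=100^{-i}\lambda_0$ and $0\le i<L$, are disjoint. So one of them has $\mu$-measure at most $N/L$. Fix this $\lambda$, put $G=G_\lambda$, and let $X$ be the field of Lemma \ref{Ldil}. By Step 1 and \eqref{near},
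\[
F\ge0,\qquad|\Sigma|\lesssim|\nabla Q|^2+|f|^2\qquad\text{outside }G.
\]

\emph{Step 3: testing the stress.} Both $\Sigma$ and $\Div\Sigma=H:\nabla Q$ are integrable, and $X$ is bounded and Lipschitz. Thus $\int\Sigma:\nabla X=-\int X\cdot(H:\nabla Q)$. Since $\nabla X=I$ in $G$ and $\nabla X=0$ a.e.\ outside $G_{\lambda/100}$, the trace formula in \eqref{alg} gives
\[
\Big|\int_G(W+3F)\Big|\lesssim\Big(\frac1L+100^L\|H\|\|\nabla Q\|\Big)N .
\]
In $G$ we write $W+F=\frac23W+\frac13(W+3F)$, and outside $G$ we use $F\ge0$. This yields
\[
E(Q)\ge\frac23\int W-C\big(L^{-1}+100^L\delta\big)N .
\]
By \eqref{mass}, we can fix $L$ large and then $\delta$ small so that the last term is at most $\frac13\int W+\|H\|^2$. This proves the first assertion. The second follows from it, because
\[
\Phi\lesssim\|f\|^2+|\{|v|>\eta\}|\lesssim N+\|\nabla Q\|^6 .\qedhere
\]
\end{proof}

\subsection{Uniform bounds and eventual regularity}\label{reg}

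Let $(u,Q)$ be a weak solution. From here until the end of Section \ref{dec}, constants may depend on it, but not on time.

If $\int_0^\infty\D=\infty$, then $\E(t)\to-\infty$ by \eqref{EI}. Since $\E\ge(\min F)\,|\{F(Q)<0\}|$, we are in case (I). We therefore assume that
\begin{equation}\label{fin}
\int_0^\infty\D<\infty .
\end{equation}

We have $E(Q(t))\le\E(0)$. By Proposition \ref{Ppoh}, there is $K_0\ge1+\Phi(0)$ such that, for a.a.\ $t$ with $\Phi(t)>K_0$,
\[
\delta<\|H\|(1+\|\nabla Q\|)\lesssim\D^{1/2}\Phi^{1/2}.
\]
The second inequality comes from \eqref{coer}. At such times \eqref{chain} improves to $|\Phi'|\lesssim\Phi\D$. Consequently
\[
\Phi(t)\le K_0\exp\Big(C\int_0^t\D\Big),
\]
and $\sup_t\M(t)<\infty$ by \eqref{coer} and \eqref{fin}.

We now argue as Leray did for the Navier--Stokes equations \cite{Le}. Call $s$ \emph{good} if \eqref{EI} holds from $s$, $\nabla^2Q(s)\in L^2$, and $\D(s)\le1$. By Lemma \ref{Lell}(i), Proposition \ref{exist}(b) applies from all good times with the same $R$, hence with the same $\tau$. By \eqref{fin}, every sufficiently late interval of length $\tau/2$ contains a good time. So the solution is strong after some time $t_*$. It satisfies \eqref{unif}, since $\|v\|_\infty^2\lesssim\|\nabla v\|\|\nabla^2v\|$. For $t\ge t_*$ the energy is nonincreasing and bounded, so $\E_\infty$ exists and is finite.

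\section{Resolution into critical nuclei}\label{res}

We keep assumption \eqref{fin} and consider $t\ge t_*$. By \eqref{unif} and $\|u\cdot\nabla Q\|\le\|u\|_6\|\nabla Q\|_3$,
\begin{equation}\label{Qt}
\|\partial_tQ\|\lesssim\D^{1/2}.
\end{equation}

\subsection{The velocity}

We have $\partial_tu-\Delta u=\mathbb P\big(\Div(\sigma-u\otimes u)-H:\nabla Q\big)$, and
\[
\|\sigma\|+\|u\otimes u\|+\|H:\nabla Q\|_{6/5}\lesssim\|H\|+\|u\|_3\|u\|_6+\|H\|\|\nabla Q\|_3\lesssim\D^{1/2}.
\]
As $L^{6/5}\subset\dot H^{-1}$, the energy estimate for the heat equation gives
\[
\|u(t)-e^{(t-s)\Delta}u(s)\|^2\lesssim\int_s^\infty\D .
\]
Letting $t\to\infty$ and then $s\to\infty$, we obtain $\|u(t)\|\to0$.

\subsection{No energy escapes to large scales}

We denote the Fourier variable by $\zeta$ and set $[g]_\rho=\|\widehat g\|_{L^2(|\zeta|\le\rho)}$. By the Hausdorff--Young inequality,
\begin{equation}\label{HY}
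[g]_\rho\lesssim\rho^{3/2}\|g\|_1,\qquad[g]_\rho\lesssim\rho^{1/2}\|g\|_{3/2}.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\Sy$ onto $T_{\Qi}\N$, and let $\Pi^\perp=I-\Pi$. We split $v=w+z$, with $w=\Pi v$ and $z=\Pi^\perp v$. If $\Qi=0$, then $w=0$. We need one algebraic fact about each component.

First, $f=F''(\Qi)z+q(v)$, where $q$ is a polynomial vanishing to second order at $0$. Inverting $F''(\Qi)$ on the normal space, we get, for bounded $v$,
\begin{equation}\label{z}
z=z_1+z_2,\qquad|z_1|\lesssim|f|,\qquad|z_2|\lesssim|v|^2,\qquad|\nabla z_2|\lesssim|v||\nabla v| .
\end{equation}

Second, $f(Q)$ commutes with $Q$, so $f:[\Omega,\Qi]=-f:[\Omega,v]$ for all skew matrices $\Omega$. The commutators $[\Omega,\Qi]$ span $T_{\Qi}\N$. Hence there is a constant bilinear map $\beta$ such that
\begin{equation}\label{beta}
\Pi f=\beta(v,f).
\end{equation}

\begin{Lemma}\label{Llow}
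For $0<\rho\le1$ we have $\limsup_{t\to\infty}[\nabla Q(t)]_\rho\lesssim\rho^{1/2}$.
\end{Lemma}

\begin{proof}
The norms $\|f\|$ and $\||v|\nabla v\|_{3/2}\le\|v\|_6\|\nabla v\|$ are bounded. So \eqref{HY} and \eqref{z} give $[\nabla z]_\rho\lesssim\rho^{1/2}$.

For $w$, insert $f=\A v-H$ in \eqref{beta} to get $\Pi\A v=\Pi H-\beta(v,H)+\beta(v,\A v)$. It follows that $\partial_tw-\Pi\A w=h+g$, where
\[
h=\Pi(\partial_tQ-H)+\beta(v,H),\qquad g=\beta(\partial_kv,W_k)-\partial_k\beta(v,W_k)+\Pi\A z .
\]
By \eqref{Qt}, $\|h\|\lesssim\D^{1/2}$. By \eqref{HY} and the bound on $\nabla z$, we have $[g]_\lambda\lesssim\lambda^{3/2}$ for $\lambda\le1$, uniformly in time.

On tangential vectors, the symbol of $\Pi\A$ is symmetric and at most $-\theta|\zeta|^2$. Apply Duhamel's formula to $\nabla w$, starting at a time $s\ge t_*$. The free evolution tends to zero in $L^2$. The contribution of $h$ is $O((\int_s^\infty\D)^{1/2})$ in $L^2$, by the Cauchy--Schwarz inequality in time. On the shell $\lambda/2<|\zeta|\le\lambda$, the contribution of $g$ is at most
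\[
C\int_0^\infty\lambda e^{-\theta\lambda^2t'/4}\lambda^{3/2}\,\mathrm dt'\lesssim\lambda^{1/2}.
\]
Sum over $\lambda=2^{-i}\rho$, $i\ge0$, and let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $t_n\to\infty$. By \eqref{fin} there are $s_n\in[t_n,t_n+1]$ with $\|H(s_n)\|\to0$. By \eqref{Qt}, $Q(s_n)-Q(t_n)\to0$ in $L^2$. By \eqref{unif} and interpolation, the convergence also holds in $H^1\cap L^\infty$. We may therefore assume that $\|H(t_n)\|\to0$. Write $Q_n=Q(t_n)$. We pass to subsequences freely.

\emph{Step 1: extraction of the nuclei.} Suppose that we have found $k\ge0$ mutually diverging sequences $x_n^j$ such that $Q_n(\cdot+x_n^j)$ converges locally uniformly to a critical nucleus $Q^j$. Define $r_n$ by \eqref{decomp} with $m=k$. Then $r_n(\cdot+x_n^j)\to0$ locally uniformly for each $j$.

If $\|r_n\|_\infty\not\to0$, choose $x_n^{k+1}$ with $|r_n(x_n^{k+1})|$ bounded away from zero. These points diverge from all the $x_n^j$. By \eqref{unif}, $Q_n(\cdot+x_n^{k+1})$ converges locally uniformly, and weakly in $H^2_{\rm loc}$, to some $Q^{k+1}\in\X$. The limit is stationary and $Q^{k+1}(0)\ne\Qi$, so it is a critical nucleus.

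Lower semicontinuity on disjoint large balls gives
\[
\sum_j\int W(\nabla Q^j)\le\sup_n\int W(\nabla Q_n)<\infty .
\]
By \eqref{gap} the process stops after finitely many steps, say $m$. Then $\|r_n\|_\infty\to0$. Since $\nabla^2r_n$ is bounded in $L^2$, \eqref{GN} also gives $\|\nabla r_n\|_4\to0$.

\emph{Step 2: the region between the nuclei.} Let $O_{n,R}=\R^3\setminus\bigcup_jB_R(x_n^j)$. For large $R$ and $n$ we have $|Q_n-\Qi|\le\eta$ on $O_{n,R}$. Apply Lemma \ref{Lell}(ii) with a cut-off $\chi$ that vanishes outside $O_{n,R}$, equals one on $O_{n,2R}$, and satisfies $|\nabla\chi|\lesssim1/R$. We obtain
\[
\|f(Q_n)\|_{L^2(O_{n,2R})}\lesssim\|H(t_n)\|+\frac1R+\|\nabla r_n\|_4^2+\sum_j\|\nabla Q^j\|^2_{L^4(|x|>R)} .
\]
The right-hand side tends to zero as $n\to\infty$ and then $R\to\infty$. On $O_{n,2R}$ we also have $F\simeq|f|^2$, and on the balls $B_{2R}(x_n^j)$ the convergence is uniform. Therefore
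\begin{equation}\label{split}
\Big\|f(Q_n)-\sum_jf\big(Q^j(\cdot-x_n^j)\big)\Big\|\to0,\qquad\int F(Q_n)\to\sum_j\int F(Q^j).
\end{equation}

\emph{Step 3: the remainder.} We have
\[
\A r_n=H(t_n)+f(Q_n)-\sum_jf\big(Q^j(\cdot-x_n^j)\big),
\]
so $\|\nabla^2r_n\|\to0$ by \eqref{split}. Next, $\|\nabla r_n\|\le[\nabla r_n]_\rho+\rho^{-1}\|\nabla^2r_n\|$. Lemma \ref{Llow} then gives
\[
\limsup_{n\to\infty}\|\nabla r_n\|\le C\rho^{1/2}+\sum_j[\nabla Q^j]_\rho .
\]
Letting $\rho\to0$ proves \eqref{decomp}.

As the centres diverge, it follows that $\int W(\nabla Q_n)\to\sum_j\int W(\nabla Q^j)$. Together with \eqref{split} and $\|u\|\to0$, this proves \eqref{quant}. By \eqref{gap}, either $\E_\infty\ge E_*$, or $\E_\infty=0$ and $m=0$ for every sequence. In the latter case $\|\nabla Q\|+\|v\|_\infty\to0$, and $\|d\|^2\lesssim\E\to0$ by \eqref{near}. \qed

\section{Decay in the energy space by Fourier splitting}\label{dec}

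We prove Theorem \ref{T2}. If $F\ge0$, then $\E\ge0$ and $E_*=\infty$, so Theorem \ref{T1} gives $\E_\infty=0$.

To obtain \eqref{rate}, we use Schonbek's Fourier splitting method \cite{Sch}, as in \cite{DFRSS}. The new point is the treatment of the undamped component $w$, which is coupled linearly to $u$.

The assumptions on the data imply that $|\widehat u_0|+|\zeta||\widehat v_0|\le C$ for $|\zeta|\le1$. They also imply that $v_0\in L^2$, and hence that $v(t)\in L^2$ for all $t$. Choose $t_1\ge t_*+1$ such that $\|v\|_\infty\le\eta_1$ for $t\ge t_1$. For such $t$, \eqref{near} and Lemma \ref{Lell}(iii) give
\[
\E\simeq\M\simeq\|u\|^2+\|\nabla Q\|^2+\|f\|^2,\qquad\|\nabla u\|^2+\|\nabla^2Q\|^2+\|f\|^2\lesssim\D .
\]
By Plancherel's theorem,
\begin{equation}\label{FS}
\rho^2\E\lesssim\D+\rho^2\big([u]_\rho^2+[\nabla v]_\rho^2\big),\qquad0<\rho\le1 .
\end{equation}

\subsection{Fourier analysis of the coupled system}

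For solenoidal $\varphi$, put $\B\varphi=S(\nabla\varphi,\Qi)$. By \eqref{alg}, the adjoint is $\B^*A=\mathbb P\Div\sigma(\Qi,A)$. Both operators are Fourier multipliers, homogeneous of degree one. For all $t>0$,
\[
\partial_tv=H+\B u+g_1,\qquad\partial_tu=\Delta u+\B^*H+\mathbb P\Div g_2,\qquad\Pi H=\Pi\A v-g_3,
\]
where $g_3=\beta(v,f)$ and
\[
g_1=S(\nabla u,Q)-\B u-u\cdot\nabla v,\qquad g_2=\sigma(Q,H)-\sigma(\Qi,H)-\Sigma-u\otimes u .
\]
The function $\Gamma=\|g_1\|_1+\|g_2\|_1+\|g_3\|_1$ is integrable on $(0,t_1)$, and
\begin{equation}\label{Gam}
\Gamma\lesssim\E+\|v\|\D^{1/2}\qquad\text{for }t\ge t_1 .
\end{equation}

We eliminate $\Pi^\perp H$ by introducing $y=u-\B^*z$. Since $\partial_tz=\Pi^\perp(H+\B u+g_1)$, we find
\begin{align*}
\partial_ty&=\Delta y-\B^*\Pi^\perp\B y+\B^*\Pi\A w+h_1,\\
\partial_tw&=\Pi\A w+\Pi\B y+h_2,
\end{align*}
with $|\widehat h_1|+|\zeta||\widehat h_2|\lesssim|\zeta|\Gamma+|\zeta|^3|\widehat z|$.

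Let $A(\zeta)\simeq|\zeta|^2$ be the symbol of $-\Pi\A$ on tangential vectors, and set
\[
V^2=|\widehat y|^2+A(\zeta)\widehat w:\overline{\widehat w}.
\]
In $\partial_tV^2$ the two coupling terms cancel, and the other terms of the homogeneous system are nonpositive. Hence $\partial_tV\lesssim|\zeta|\Gamma+|\zeta|^3|\widehat z|$ for a.e.\ $\zeta$. Moreover, $V(0,\zeta)\le C$ for $|\zeta|\le1$, and $|\widehat u|+|\zeta||\widehat v|\lesssim V+|\zeta||\widehat z|$. It follows that
\begin{equation}\label{low}
[u]_\rho+[\nabla v]_\rho\lesssim\rho^{3/2}+\rho^{5/2}\int_0^t\Gamma+\rho^3\int_0^t\|z\|+\rho\|z(t)\| .
\end{equation}

For $t\ge t_1$, \eqref{z} gives $\|z\|\lesssim\D^{1/2}+\|v\|_4^2$. Combining \eqref{FS} and \eqref{low}, we obtain a constant $C_1$, independent of $t\ge t_1$ and $\rho\le1$, such that
\begin{equation}\label{FS2}
\rho^2\E\le C_1(\D+\rho^2\Lambda^2),\qquad\Lambda=\rho^{3/2}+\rho^{5/2}\int_0^t\Gamma+\rho^3\int_0^t\|z\|+\rho\|v\|_4^2 .
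\end{equation}

\subsection{Bootstrap}

Suppose that $\E\lesssim t^{-\alpha}$ for $t\ge t_1$, where $0\le\alpha\le\frac12$. Then $\int_t^{2t}\D\lesssim t^{-\alpha}$. Summing over dyadic intervals gives $\int_{t_1}^t\D^{1/2}\lesssim t^{(1-\alpha)/2}$. From \eqref{Qt}, \eqref{Gam} and $\|v\|_4^2\lesssim\|v\|^{1/2}\|\nabla v\|^{3/2}$ we deduce
\[
\|v\|\lesssim t^{\frac{1-\alpha}2},\qquad\int_0^t\Gamma\lesssim t^{1-\alpha},\qquad\|v\|_4^2\lesssim t^{\frac14-\alpha},\qquad\int_0^t\|z\|\lesssim t^{\frac54-\alpha}.
\]
For large $t$, take $\rho^2=2C_1/t$. Then $\Lambda\lesssim t^{-1/4-\alpha}$. Since $\E'=-\D$, inequality \eqref{FS2} becomes
\[
\E'+\frac2t\E\lesssim t^{-\frac32-2\alpha}.
\]
Multiplying by $t^2$ and integrating gives $\E\lesssim t^{-1/2-2\alpha}$.

Starting from $\alpha=0$ we get $\E\lesssim t^{-1/2}$, and a second application gives $\E\lesssim t^{-3/2}$. As $\M$ is bounded on $[0,t_1]$, this proves \eqref{rate}. \qed

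\section{The nucleation barrier and examples}\label{ex}

\subsection{Proof of Theorem \ref{T3}}

Put $s_*=(3\kappa)^{-1/2}=\frac32E_*$, so that $\kappa s_*^3=E_*/2$. The first part is a potential well argument in the manner of Payne and Sattinger \cite{PS}.

The function $Y(t)=-\int F(Q(t))$ is continuous by \eqref{chain}. If $Y(t)=E_*/2$, then \eqref{sob} gives $\int W\ge s_*$, and so $\E(t)\ge E_*$. Hence, if $\E(0)<E_*$, the function $Y-E_*/2$ never vanishes. By Theorem \ref{T1}, the solution either relaxes or invades. Relaxation forces $Y\to0$, and invasion forces $Y\to\infty$. The initial sign of $Y-E_*/2$ therefore decides between them.

It remains to find a nucleus of energy $E_*$. For $\A=\Delta$ this goes back to Berestycki and Lions \cite{BL} in the scalar case, and to Brezis and Lieb \cite{BrL} for systems. We include a short compactness argument for general $W$.

Inequality \eqref{sob} is invariant under dilations. So there are $Q_n\in\X$ with $\int W(\nabla Q_n)=s_*$ and $-\int F(Q_n)\to\kappa s_*^3$. Write $F=F^+-F^-$. The functions $g_n=(|Q_n-\Qi|-\eta/2)_+$ are bounded in $H^1$, and $F^-(Q_n)\lesssim g_n^6$. We may assume that $\int F^\pm(Q_n)$ both converge.

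For each $n$, order the unit lattice cubes by decreasing $H^1$ norm of $g_n$. On the $i$-th cube the square of this norm is $O(1/i)$. By Sobolev's inequality, that cube contributes $O(i^{-3})$ to $\int F^-(Q_n)$. Along a diagonal subsequence, the distance between the $i$-th and the $i'$-th cube either stays bounded or tends to infinity. For each class of cubes at bounded distance, take a weak $H^1_{\rm loc}$ limit $Q^j$ of the corresponding translates of $Q_n$. The tail bound, Rellich's theorem and lower semicontinuity give
\begin{gather*}
\sum_j\int F^-(Q^j)\ge\lim\int F^-(Q_n),\qquad\sum_j\int F^+(Q^j)\le\lim\int F^+(Q_n),\\
\sum_j\int W(\nabla Q^j)\le s_* .
\end{gather*}
In particular $Q^j\in\X$, and
\[
\kappa s_*^3\le-\sum_j\int F(Q^j)\le\kappa\sum_j\Big(\int W(\nabla Q^j)\Big)^3 .
\]
This is possible only if a single $Q^j$ has $\int W=s_*$ and gives equality in \eqref{sob}. Its Euler--Lagrange equation is $3\kappa s_*^2\A Q=f(Q)$, and $3\kappa s_*^2=1$. So it is a critical nucleus, and its energy is $E_*$ by \eqref{gap}. \qed

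\subsection{Isotropic state at infinity}

Let $b>0$. For given $|Q|$, the potential is smallest at the uniaxial tensors $s(n\otimes n-\frac13I)$ with $s\ge0$ and $|n|=1$. There
\[
F+F_0=\frac{s^2}{27}\,(9a-2bs+3cs^2).
\]
The state $\Qi=0$ satisfies \eqref{hyp} if $a>0$. If $27ac\ge b^2$, it is stable and every weak solution relaxes. If $0<27ac<b^2$, the liquid is supercooled. Then critical nuclei exist, as conjectured in \cite{DFRSS}, and all three values $\E_\infty=-\infty,\,0,\,E_*$ occur.

\subsection{Nematic state at infinity}

Let $b>0$ and $b^2>24ac$, and put
\[
\Qi=s_+\Big(n\otimes n-\frac13I\Big),\qquad s_+=\frac{b+\sqrt{b^2-24ac}}{4c}.
\]
Then $\N\simeq\R P^2$. The normal eigenvalues of $F''(\Qi)$ are $\frac13s_+\sqrt{b^2-24ac}$, on $\R\Qi$, and $bs_+$, on $\{Z\in\Sy:Zn=0\}$. Hence \eqref{hyp} holds.

If $27ac\le b^2$, and in particular if $a\le0$, the nematic state is stable. Every weak solution then becomes strong and converges uniformly to $\Qi$. If $24ac<b^2<27ac$, the nematic is superheated, and Theorems \ref{T1} and \ref{T3} describe its melting.

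\appendix
\section{Proof of Proposition \ref{exist}}

For $\A=\Delta$ and $\Qi=0$, see \cite{ZSX,YZ}. We borrow the idea of the tail estimate from the first paper, and the relative energy method from the second.

\subsection{Approximation}

Let $J$ be convolution with an even nonnegative mollifier supported in $B_\epsilon$, where $\epsilon\to0$ along a sequence in $(0,1]$. Put $\bar u=Ju$ and consider
\begin{align*}
\partial_tQ+\bar u\cdot\nabla Q-S(\nabla\bar u,Q)&=H,\\
\partial_tu+\bar u\cdot\nabla u+\nabla p&=\Delta u+J\Div(\sigma-\Sigma),\qquad\Div u=0,
\end{align*}
with data $(Ju_0,JQ_0)$. Note that $JQ_0-Q_0\to0$ in $H^1$. This is a semilinear parabolic system for $(u,Q-JQ_0)$, locally well posed in every $H^k$ with $k\ge2$.

Its solutions satisfy $\E'=-\D$ and $|\Phi'|\lesssim\Phi^{1/2}\D^{1/2}$. By \eqref{coer}, Gronwall's lemma and Lemma \ref{Lell}(i),
\begin{equation}\label{apri}
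\sup_{[0,T]}\M+\int_0^T\big(\D+\|\nabla^2Q\|^2\big)\le C_T ,
\end{equation}
where $C_T$ depends only on $T$ and on a bound for $\M(0)$. The bounds \eqref{dual} thus hold uniformly in $\epsilon$. By the Calder\'on--Zygmund theorem, $p$ is also bounded in $L^2(0,T;L^2+L^{6/5})$.

For fixed $\epsilon$, all derivatives of $\bar u$ are bounded and $\|Q\|_\infty^2\in L^1(0,T)$. Moser's product estimates then give a linear Gronwall inequality for $\|Q-JQ_0\|_{H^k}$, and subsequently for $\|u\|_{H^k}$. The approximate solutions are therefore global.

\subsection{Tails and passage to the limit}

Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $B_R$, $\chi=1$ outside $B_{2R}$, and $|\nabla\chi|\lesssim1/R$. Put $e=\frac12|u|^2+W+F+K\psi$. Using \eqref{alg}, we compute
\begin{align*}
&\ddt\int\chi e+\int\chi\big(|\nabla u|^2+|H|^2\big)=K\int\chi\psi':\big(H+S(\nabla\bar u,Q)\big)-\int\partial_k\chi\,W_k:\partial_tQ\\
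&\qquad+\int\nabla\chi\cdot\Big(\big(\tfrac12|u|^2+K\psi\big)\bar u+pu-\tfrac12\nabla|u|^2\Big)\\
&\qquad-\int\sigma:\big(\nabla J(\chi u)-\chi\nabla\bar u\big)-\int(H:\nabla Q)\cdot\big(J(\chi u)-\chi\bar u\big).
\end{align*}
The commutators satisfy
\[
\|\nabla J(\chi u)-\chi\nabla\bar u\|_q\lesssim\frac{\|u\|_q}R\quad(q=2,6),\qquad\|J(\chi u)-\chi\bar u\|_\infty\lesssim\frac{\epsilon^{1/2}\|u\|_6}R .
\]
Now $u$ and $\nabla Q$ are bounded in $L^2_t(L^2\cap L^6)$, and $H:\nabla Q$ is bounded in $L^2_tL^1$. Hence all terms on the right except the first are $O(1/R)$ in $L^1(0,T)$.

The first term is at most $C\int\chi\psi^{1/2}(|H|+|\nabla\bar u|)$, and
\[
\int\chi|\nabla\bar u|^2\le\int\chi|\nabla u|^2+\frac CR\|\nabla u\|^2 .
\]
Since $\psi\lesssim e$, Gronwall's lemma shows that $\sup_{[0,T]}\int\chi e\to0$ as $R\to\infty$, uniformly in $\epsilon$.

By the Aubin--Lions lemma, a subsequence of $(u,\nabla Q)$ converges in $L^2_tL^2_{\rm loc}$ and in $C_{\rm weak}L^2$, while $Q$ converges in $C_tL^4_{\rm loc}$. The fields $\nabla u$ and $H$ converge weakly in $L^2_tL^2$. This suffices to pass to the limit in the equations. The limit has $Q-Q_0\in C_{\rm weak}H^1$, by \eqref{dual} and \eqref{apri}. By the tail estimate, $\int F(Q(t))$ converges for all $t$, and $\E(s)$ converges for $s=0$ and, along a further subsequence, for a.a.\ $s$. Lower semicontinuity gives \eqref{EI}. This proves (a).

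\subsection{A local strong solution}

For the approximate solutions, put
\[
Y=\frac12\|\nabla u\|^2+\sum_j\int W(\nabla\partial_jQ),\qquad Z^2=\|\nabla^2u\|^2+\|\nabla^3Q\|^2 .
\]
Apply $\partial_j$ to the two equations, and test them with $-\A\partial_jQ$ and $\partial_ju$, respectively. The leading coupling terms,
\[
-\A\partial_jQ:S(\nabla\partial_j\bar u,Q)\qquad\text{and}\qquad-\sigma(Q,\A\partial_jQ):\nabla\partial_j\bar u ,
\]
cancel by \eqref{alg}. What remains is
\[
Y'+\theta Z^2\lesssim Z(1+\|Q\|_\infty)^4\Big(\|\nabla Q\|+\big\|(|\bar u|+|\nabla Q|)(|\nabla u|+|\nabla\bar u|+|\nabla^2Q|+|f|)\big\|\Big).
\]
We estimate the product in $L^6\times L^3$ and use $\|g\|_3\lesssim\|g\|^{1/2}\|\nabla g\|^{1/2}$. The right-hand side is then at most $CZ(1+Z^{1/2})$ times a power of $1+\M+Y$. Thus
\[
Y'+\frac\theta2Z^2\lesssim(1+\M+Y)^l
\]
for some fixed $l$. With \eqref{apri}, this bounds $Y$ and $\int Z^2$ on an interval $[0,\tau]$, in terms of the number $R$ in (b) alone. The limit $(\tilde u,\tilde Q)$ is therefore strong on $[0,\tau]$, with the required bound.

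\subsection{Weak--strong uniqueness}

Let $(u,Q)$ be any weak solution with the same data. Put $U=u-\tilde u$ and $P=Q-\tilde Q$. A tilde marks quantities computed from $(\tilde u,\tilde Q)$. Constants may now depend on both solutions.

Subtracting the first identity in \eqref{chain} from \eqref{EI} gives
\[
\Big[\frac12\|u\|^2+\int W\Big]_0^t\le-\int_0^t\Big(\|\nabla u\|^2+\ip{\A Q}H+\ip f{S(\nabla u,Q)}\Big),
\]
with equality for the strong solution. By \eqref{dual}, $\partial_tu\in L^2_tH^{-2}$ and $\partial_tQ\in L^2_tH^{-1}$. So we may test the equations for $(u,Q)$ with $(\tilde u,-\A\tilde Q)$, and the equations for $(\tilde u,\tilde Q)$ with $(u,-\A Q)$.

We add the two relations above and subtract these cross terms. We use \eqref{alg}, and the fact that $\ip f{\varphi\cdot\nabla Q}=\ip{\tilde f}{\varphi\cdot\nabla\tilde Q}=0$ for solenoidal $\varphi\in H^1$. Writing $\delta S(\varphi)=S(\nabla\varphi,Q)-S(\nabla\varphi,\tilde Q)$, we obtain
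\[
\frac12\|U(t)\|^2+\int W(\nabla P(t))+\int_0^t\big(\|\nabla U\|^2+\|\A P\|^2\big)\le\int_0^t\mathcal R,
\]
where
\begin{align*}
\mathcal R={}&\ip{U\cdot\nabla U}{\tilde u}+\ip{f-\tilde f}{\A P-S(\nabla U,Q)}+\ip{\tilde H}{\delta S(U)}\\
&-\ip{\A\tilde Q}{U\cdot\nabla P}-\ip{\A P}{\delta S(\tilde u)-\tilde u\cdot\nabla P}.
\end{align*}

Since $\tilde Q$ is bounded, we have $|\delta S(\varphi)|\lesssim(1+|v|)|P||\nabla\varphi|$ and $|f-\tilde f|\lesssim(1+|v|^2)|P|$. Since $\|v\|_6$ is bounded,
\[
\|(1+|v|)P\|_3+\|(1+|v|^2)P\|\lesssim\|P\|_{H^1},\qquad\|(1+|v|^4)P\|\lesssim(1+\|v\|_\infty^2)\|P\|_{H^1}.
\]
It follows that
\[
\mathcal R\lesssim\mathsf m\,\big(\|U\|+\|P\|_{H^1}\big)\big(\|\nabla U\|+\|\A P\|\big),\qquad\mathsf m=1+\|\tilde u\|_{H^2}+\|\nabla^2\tilde Q\|_{H^1}+\|v\|_\infty^2 .
\]
Here $\mathsf m\in L^2(0,\tau)$, because $\|v\|_\infty^2\lesssim\|\nabla v\|\|\nabla^2v\|$. Finally, testing the equation for $P$ with $P$ gives
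\[
\ddt\|P\|^2\lesssim\big(\|\nabla U\|+\mathsf m\|P\|_{H^1}\big)\|P\|_{H^1}.
\]
Young's inequality and Gronwall's lemma yield $U=0$ and $P=0$ on $[0,\tau]$. This proves (b). \qed

\end{document}
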